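\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The optimal exponent in the subsolution problem]{The Optimal H\"older Exponent \\ in the Subsolution Problem \\ for Complex Hessian Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\Subset\C^n$ be a strictly $m$-pseudoconvex domain, $2\le m\le n$, and let $\mu$ be a positive measure on $\Omega$, of finite or infinite mass.

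We determine how much H\"older regularity a solution of $(dd^cu)^m\wedge\beta^{n-m}=\mu$ inherits from a subsolution. If the subsolution is of class $\Cc^\alpha$ and the boundary datum is of class $\Cc^{2\alpha/m}$, then the solution is of class $\Cc^\gamma$ for every $\gamma<\alpha/m$. The threshold $\alpha/m$ does not depend on the dimension and cannot be improved.

On a compact K\"ahler manifold we show that a measure with $L^p$ density with respect to the Monge-Amp\`ere measure of a $\Cc^\alpha$ potential has a $\Cc^\gamma$ potential for every $\gamma<\frac{\alpha}{n}(1-\frac1p)$. This is also optimal.

The main ingredient is a recursive inequality between the moments of the difference between the solution and one of its regularizations.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The complex Hessian operators form a scale of elliptic operators joining the Laplacian ($m=1$) to the complex Monge-Amp\`ere operator ($m=n$). When the right hand side is a singular measure, the usual way to control a solution is to exhibit a subsolution. This paper is about the regularity that is lost in passing from the subsolution to the solution.

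\subsection{Statement of the problem}

Write $dd^c=i\partial\bar\partial$ and $\beta=dd^c|z|^2$. Let $\Omega\Subset\C^n$ be a domain and $\SH_m(\Omega)$ its cone of $m$-subharmonic functions.

\smallskip

{\it The Dirichlet problem:} Given $g\in\Cc^0(\partial\Omega)$ and a positive Borel measure $\mu$ on $\Omega$, find $U\in\SH_m(\Omega)\cap\Cc^0(\bar\Omega)$ such that
\begin{equation}\label{eq:Dir}
(dd^cU)^m\wedge\beta^{n-m}=\mu\ \text{ on }\Omega,\qquad U=g\ \text{ on }\partial\Omega.
\end{equation}

By a subsolution we mean a bounded function $\varphi\in\SH_m(\Omega)$ with
\begin{equation}\label{eq:sub}
\mu\le(dd^c\varphi)^m\wedge\beta^{n-m}\ \text{ on }\Omega,\qquad\varphi=0\ \text{ on }\partial\Omega.
\end{equation}

Suppose that $\Omega$ is strictly $m$-pseudoconvex. A bounded subsolution then yields a bounded solution, by S.~Ko\l odziej \cite{Kol95} for $m=n$ and N.C.~Nguyen \cite{N13} in general. A.~Zeriahi asked whether the same is true in the H\"older class \cite{DGZ16}. The answer is positive. This was proved by Nguyen \cite{N20} for $m=n$, by A.~Benali and Zeriahi \cite{BZ20} for all $m$ when $\mu$ has finite mass, and by Ko\l odziej and Nguyen \cite{KN24} without that restriction.

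M.~Charabati and Zeriahi \cite{CZ20} obtained continuous solutions under a Dini condition on $\varphi$, and asked how the modulus of continuity of $U$ depends on that of $\varphi$. We consider this question in the H\"older scale.

\smallskip

{\it The H\"older exponent problem:} If $\varphi$ is of class $\Cc^\alpha$, for which $\gamma$ must $U$ be of class $\Cc^\gamma$?

\smallskip

For $m=1$ nothing is lost, because $U$ and $\varphi-U$ are both subharmonic. For $m\ge2$ the best exponents we know of are those of \cite[Corollaries 5.2 and 5.3]{CZ20}. They require $\mu(\Omega)<+\infty$ and $g\in\Cc^{2\alpha}$. With $\tilde m=2m-(m-1)\alpha$, they are arbitrarily close to
$$
\frac{\alpha^2}{\tilde m\,[(n-m)\tilde m+2m\alpha]}\quad(m<n),\qquad\qquad\frac{\alpha}{2n\tilde m}\quad(m=n),
$$
and they double when $g\in\Cc^{1,1}$.

The same problem arises on a compact K\"ahler manifold $(X,\omega)$. Put $\omega_u=\omega+dd^cu$. Demailly, Dinew, Guedj, Hiep, Ko\l odziej and Zeriahi \cite[Theorem B]{DDGHKZ14} proved that if $\omega_u^n=f\omega_\varphi^n$, with $\varphi$ H\"older continuous and $f\in L^p(\omega_\varphi^n)$, $p>1$, then $u$ is H\"older continuous (see also \cite{DN14}). For $\varphi=0$ the optimal threshold $\frac2n(1-\frac1p)$ was found recently by Y.~Hu and B.~Zhou \cite{HZ26}, who report that N.~McCleerey has announced the same estimate. Their proof uses the twisted K\"ahler-Ricci flow and starts from a smooth reference volume form.

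\subsection{Main results}

Throughout the paper $2\le m\le n$ and $0<\alpha<2$. For $0<s<2$ we write $\Cc^s$ for $\Cc^{0,s}$ if $s\le1$ and for $\Cc^{1,s-1}$ if $s>1$. On a compact subset of $\C^n$ this means the restriction of such a function. We set
\begin{equation}\label{eq:varpi}
\varpi(t):=t^{\alpha/m}\,\big(\log(e/t)\big)^{\frac{2-\alpha}{2m}},\qquad0<t\le1.
\end{equation}

Our first result solves the H\"older exponent problem.

\smallskip

{\bf Theorem 1}. {\it Let $\Omega\Subset\C^n$ be a strictly $m$-pseudoconvex domain and $\mu$ a positive Borel measure on $\Omega$ having a subsolution $\varphi\in\Cc^\alpha(\bar\Omega)$. Let $g\in\Cc^{2\alpha/m}(\partial\Omega)$.

Then the solution of \eqref{eq:Dir} satisfies
$$
|U(z)-U(z')|\le C\,\varpi(|z-z'|)\qquad\text{for }z,z'\in\bar\Omega,\ 0<|z-z'|\le1.
$$
In particular $U\in\Cc^\gamma(\bar\Omega)$ for every $\gamma<\alpha/m$.}

\smallskip

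For instance, a Lipschitz subsolution for $m=2$ gives every exponent below $1/2$ in all dimensions. The formulas above give $1/12$ in $\C^2$ and $1/21$ in $\C^3$.

The geometry of $\Omega$ is needed only for existence and for barriers. The estimate itself comes from the following statement.

\smallskip

{\bf Theorem 2}. {\it Let $\Omega\subset\C^n$ be any bounded open set and let $\varphi\in\SH_m(\Omega)\cap\Cc^\alpha(\bar\Omega)$. Let $u:\bar\Omega\to\R$ be bounded and $m$-subharmonic in $\Omega$, with $(dd^cu)^m\wedge\beta^{n-m}\le(dd^c\varphi)^m\wedge\beta^{n-m}$. Assume that
\begin{equation}\label{eq:bdry}
|u(z)-u(\zeta)|\le B\,|z-\zeta|^{\alpha/m}\qquad\text{for }z\in\bar\Omega,\ \zeta\in\partial\Omega.
\end{equation}

Then $|u(z)-u(z')|\le C\,\varpi(|z-z'|)$ for $z,z'\in\bar\Omega$ with $0<|z-z'|\le1$. The constant $C$ depends only on $n,m,\alpha,B$, the diameter of $\Omega$, $\|u\|_\infty$ and $\|\varphi\|_{\Cc^\alpha}$.}

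\smallskip

Our next result is the optimal form of \cite[Theorem B]{DDGHKZ14}. Taking $\varphi=0$ and letting $\alpha\to2$ recovers the exponent of \cite{HZ26}.

\smallskip

{\bf Theorem 3}. {\it Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n\ge2$ and let $\varphi\in\Cc^\alpha(X)$ be $\omega$-plurisubharmonic. Let $1<p\le+\infty$ and $1/p+1/q=1$. Let $u$ be a bounded $\omega$-plurisubharmonic function such that $\omega_u^n=f\omega_\varphi^n$ with $f\in L^p(X,\omega_\varphi^n)$.

Then $u\in\Cc^\gamma(X)$ for every $\gamma<\alpha/(nq)$.}

\smallskip

Both thresholds are exact, on every domain and on every manifold.

\smallskip

{\bf Theorem 4}. {\it $(i)$ For every strictly $m$-pseudoconvex domain $\Omega$ and every $\gamma>\alpha/m$ there is a measure $\mu$ of finite mass, with a subsolution in $\Cc^\alpha(\bar\Omega)$, such that the solution of \eqref{eq:Dir} with $g=0$ is not in $\Cc^\gamma_{loc}(\Omega)$.

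$(ii)$ For every $(X,\omega)$, $\alpha$ and $p$ as in Theorem 3 and every $\gamma>\alpha/(nq)$, there are $\varphi,f,u$ as in that theorem with $u\notin\Cc^\gamma(X)$.}

\smallskip

We do not know whether the critical exponents themselves are attained. In particular we do not know whether the logarithm in \eqref{eq:varpi} can be removed.

Let us explain the method. The earlier proofs of H\"older subsolution theorems bound an integral norm of the difference between $u$ and its regularization, and then apply a weak stability theorem. Both steps lose a power. We keep one idea from these proofs, in the form it takes in \cite[Theorem 2.2]{CZ20} (see also \cite{Bl93,DNS10,DN14}): replace $\varphi$ by a smooth approximation $\psi$, and estimate the error by integrating by parts.

The new point is the treatment of the Hessian measure of $\psi$. We do not bound it by a multiple of the volume. Instead we construct a competitor $V$ whose Laplacian is large wherever $V>u$, and we absorb the Hessian measure of $\psi$ into that of $V$. For $w=(V-u)_+$ and $\tau\approx\varpi(\delta)$ this gives
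$$
\int w^l\,d\mu\le\tau\int w^{l-1}\,d\mu\qquad\text{for all $l$ from $3$ up to about }\log(1/\delta).
$$
A moment of such a high order controls the averages of $w$ on balls of radius $\delta$ with no loss of a power. The proof of Theorem 2 uses neither capacities nor a stability theorem.

\subsection{Organization of the paper}

Section 1 fixes the notation and contains two elementary lemmas.

Section 2 establishes the moment inequality, for domains and manifolds at the same time.

Section 3 constructs the competitor in $\C^n$ and proves Theorems 1 and 2.

Section 4 proves Theorem 3. The curvature forces us there to improve the exponent in finitely many steps.

Section 5 gives the examples for Theorem 4.

\section{Preliminary results}

\subsection{Hessian potentials}

We work in one of two settings.
\begin{itemize}
\item[(L)] $Y$ is a bounded open subset of $\C^n$, $\omega=\beta$ and $\theta=0$. A \emph{potential} is an $m$-subharmonic function.
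\item[(K)] $(Y,\omega)$ is a compact K\"ahler manifold, $\theta=\omega$ and $m=n$. A \emph{potential} is an $\omega$-plurisubharmonic ($\omega$-psh) function.
\end{itemize}
A real $(1,1)$-form $\xi$ is $m$-positive if $\xi^j\wedge\omega^{n-j}\ge0$ for $1\le j\le m$. Its trace is defined by $(\tr\xi)\,\omega^n=n\,\xi\wedge\omega^{n-1}$. In setting (L) we have $\tr dd^cu=\Delta u/4$. We write
$$
\theta_u:=\theta+dd^cu,\qquad H(u):=\theta_u^m\wedge\omega^{n-m}.
$$
A smooth function $u$ is a potential exactly when $\theta_u$ is $m$-positive.

We use the following standard facts \cite{Ga59,BT82,De92,Bl05,Lu12}.
\begin{itemize}
\item[(P1)] The product of $m$ forms that are $m$-positive with $\omega^{n-m}$ is nonnegative. For locally bounded potentials, $\theta_{u_1}\wedge\dots\wedge\theta_{u_m}\wedge\omega^{n-m}$ is a positive measure. It is multilinear and symmetric in the $\theta_{u_i}$, and weakly continuous under locally uniform convergence.
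\item[(P2)] On every relatively compact open subset of $Y$, a continuous potential is a uniform limit of smooth potentials.
\item[(P3)] In setting (L), if potentials $f_j$ and $u_j$ decrease to locally bounded potentials $f$ and $u$, then $f_jH(u_j)\to fH(u)$ weakly.
\item[(P4)] In setting (L), if $u,v$ are bounded potentials with $H(u)\le H(v)$ and $\liminf(u-v)\ge0$ at $\partial Y$, then $u\ge v$.
\end{itemize}

For a bounded open set $\Omega\subset\C^n$ put $\Omega_\delta:=\{z\in\Omega\,;\,\mathrm{dist}(z,\partial\Omega)>\delta\}$. The Chern-Levine-Nirenberg inequality, applied on $O(\delta^{-2n})$ balls of radius $\delta$, gives
\begin{equation}\label{eq:CLN}
\int_{\Omega_{2\delta}}H(u)\le C\,\delta^{-2m}\|u\|_\infty^m,\qquad u\in\SH_m(\Omega)\cap L^\infty(\Omega),
\end{equation}
where $C$ depends only on $n$ and the diameter of $\Omega$.

We denote by $\widehat u_r(z)$ the mean value of $u$ on the ball $B(z,r)$. We fix the radial mollifier $\chi(\xi)=\varrho(|\xi|^2)$, where $\varrho(s)=c_n(1-s)^{-2}e^{1/(s-1)}$ for $0\le s<1$, $\varrho(s)=0$ for $s\ge1$, and $c_n$ is chosen so that $\int\chi=1$. We set $\chi_r(\xi)=r^{-2n}\chi(\xi/r)$.

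A domain is strictly $m$-pseudoconvex if it has a smooth defining function $\rho$ such that $dd^c\rho$ lies in the interior of the cone of $m$-positive forms at every point of $\bar\Omega$.

\subsection{A pointwise inequality}

The next lemma is a Hessian version of the inequalities of reverse Khovanskii-Teissier type used in \cite{Xi15,Po16}.

\begin{lemma}\label{lem:KT}
Let $v$ be a locally bounded potential and $\psi$ a smooth potential. Then, as measures,
$$
(\tr\theta_v)\,H(\psi)\le m\,(\tr\theta_\psi)\;\theta_v\wedge\theta_\psi^{m-1}\wedge\omega^{n-m}.
$$
\end{lemma}

\begin{proof}
Both sides are linear in $\theta_v$ with smooth coefficients. By local convolution it is enough to prove the inequality at a point, for two $m$-positive forms $\xi$ and $\xi_0$ in place of $\theta_v$ and $\theta_\psi$. By continuity we may take $\xi_0$ in the interior of the cone.

By G\aa rding's theory \cite{Ga59}, the polynomial $t\mapsto(t\xi_0-\xi)^m\wedge\omega^{n-m}$ has real roots $0\le t_1\le\dots\le t_m$, and $t_m\xi_0-\xi$ is $m$-positive. Taking the trace gives
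$$
\tr\xi\le t_m\tr\xi_0\le(t_1+\dots+t_m)\tr\xi_0=m\,\frac{\xi\wedge\xi_0^{m-1}\wedge\omega^{n-m}}{\xi_0^m\wedge\omega^{n-m}}\,\tr\xi_0.\qedhere
$$
\end{proof}

\subsection{A remark on the modulus of continuity}

Let $\kappa_u(t)$ be the supremum of $|u(z)-u(z')|$ over pairs of points at distance at most $t$. To pass from mean values to $\kappa_u$ we use a familiar iteration (compare \cite{GKZ08,Ze20}).

\begin{lemma}\label{lem:iter}
Let $0<\gamma<1$. Let $\kappa\ge0$ be a bounded function on $]0,1]$, and let $\varsigma>0$ be a function on $]0,1]$ such that $t^{-\gamma}\varsigma(t)$ is non-increasing. Assume that there is a constant $C_0$ with the following property: for every $L\ge1$ there are $C_L>0$ and $0<t_L\le1/(2L)$ such that
$$
\kappa(t)\le C_L\,\varsigma(t)+C_0L^{-1}\kappa(2Lt),\qquad0<t\le t_L.
$$
Then $\kappa\le C\varsigma$ on $]0,1]$.
\end{lemma}

\begin{proof}
Fix $L$ with $C_0L^{-1}(2L)^\gamma\le1/2$. The quotient $Q=\kappa/\varsigma$ is bounded on $[t_L,1]$, and $Q(t)\le C_L+\frac12Q(2Lt)$ for $t\le t_L$. Iterating, we get $Q\le2C_L+\sup_{[t_L,1]}Q$.
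\end{proof}

\section{Moment estimates for Hessian measures}

In this section we are in either of the settings (L) and (K). Let $u,v,\varphi$ be continuous potentials on $Y$ and let $\psi$ be a smooth potential. Given $0<\tau\le1/4$ and $c\in\R$, put
\begin{equation}\label{eq:V}
V:=(1-2\tau)v+\tau(\varphi+\psi)-c,\qquad w:=(V-u)_+.
\end{equation}
Then $V$ is a potential and
\begin{equation}\label{eq:thetaV}
\theta_V=(1-2\tau)\theta_v+\tau\theta_\varphi+\tau\theta_\psi.
\end{equation}
No relation between $u$ and $\varphi$ is assumed for the moment.

\begin{theorem}\label{thm:moment}
Assume that $w$ has compact support and that, for some positive numbers $\e,M,\Lambda$,
$$
|\psi-\varphi|\le\e\ \text{ and }\ \tr\theta_\psi\le M\ \text{ on }Y,\qquad\tr\theta_v\ge\Lambda\ \text{ on }\{w>0\},
$$
the last inequality in the sense of distributions. Then for every integer $l\ge3$,
\begin{equation}\label{eq:mom1}
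\int_Yw^lH(V)\le\int_Yw^lH(u)
\end{equation}
and
\begin{equation}\label{eq:mom2}
\int_Yw^lH(\varphi)\le2\tau^{1-m}\left(l\e\int_Yw^{l-1}H(u)+\frac M\Lambda\int_Yw^lH(u)\right).
\end{equation}
\end{theorem}

\begin{proof}
The proof has three steps.

\smallskip

{\it Step 1: Integration by parts for smooth potentials.} Assume that $u,v,\varphi$ are smooth, and put $h=V-u$. Let $T$ be the product of $\omega^{n-m}$ with $m-1$ factors taken from $\theta_u$ and $\theta_V$. The form $T$ is closed, and $dh\wedge d^ch\wedge T\ge0$ by (P1). So for $j\ge2$,
$$
\int w^j(\theta_V-\theta_u)\wedge T=-j\int w^{j-1}dh\wedge d^ch\wedge T\le0.
$$
Replacing the factors $\theta_V$ by $\theta_u$ one at a time, we obtain
\begin{equation}\label{eq:swap}
\int w^j\,\theta_V^i\wedge\theta_u^{m-i}\wedge\omega^{n-m}\le\int w^jH(u),\qquad0\le i\le m.
\end{equation}
The case $i=m$ is \eqref{eq:mom1}.

Next put $\eta=\psi-\varphi+\e$, so that $0\le\eta\le2\e$. We have
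$$
H(\varphi)-H(\psi)=-dd^c\eta\wedge S,\qquad S:=\sum_{i=0}^{m-1}\theta_\varphi^i\wedge\theta_\psi^{m-1-i}\wedge\omega^{n-m}.
$$
The function $w^l$ is $\Cc^2$ with compact support, and
\begin{align*}
-dd^c(w^l)\wedge S&=l\,w^{l-1}(\theta_u-\theta_V)\wedge S-l(l-1)\,w^{l-2}dh\wedge d^ch\wedge S\\
&\le l\,w^{l-1}\theta_u\wedge S.
\end{align*}
Expanding \eqref{eq:thetaV} and using (P1) gives
$$
0\le\theta_u\wedge S\le\tau^{1-m}\,\theta_u\wedge\theta_V^{m-1}\wedge\omega^{n-m}.
$$
We move $dd^c$ from $\eta$ to $w^l$ and apply \eqref{eq:swap} with $j=l-1$ and $i=m-1$. The result is
\begin{equation}\label{eq:error}
\int w^l\big(H(\varphi)-H(\psi)\big)\le2\,l\e\,\tau^{1-m}\int w^{l-1}H(u).
\end{equation}
The two hypotheses on traces have not been used so far.

\smallskip

{\it Step 2: Approximation.} We extend \eqref{eq:mom1} and \eqref{eq:error} to continuous $u,v,\varphi$. Fix $s>0$ and replace $c$ by $c+s$. By (P2), approximate $u,v,\varphi$ uniformly by smooth potentials on a relatively compact neighbourhood of the support of $w$. Once the approximation is close enough, the corresponding functions $(V-u-s)_+$ are supported in the support of $w$. Step 1 applies to them, with $\e+o(1)$ in place of $\e$. We pass to the limit by (P1), and then let $s\to0$.

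\smallskip

{\it Step 3: Absorption of $H(\psi)$.} By \eqref{eq:thetaV}, (P1) and $1-2\tau\ge1/2$,
$$
H(V)\ge\frac m2\,\tau^{m-1}\,\theta_v\wedge\theta_\psi^{m-1}\wedge\omega^{n-m}.
$$
On the open set $\{w>0\}$, Lemma \ref{lem:KT} therefore gives
$$
\Lambda\,H(\psi)\le mM\,\theta_v\wedge\theta_\psi^{m-1}\wedge\omega^{n-m}\le2M\tau^{1-m}H(V).
$$
With \eqref{eq:mom1} this yields $\int w^lH(\psi)\le2\tau^{1-m}\frac M\Lambda\int w^lH(u)$. Adding \eqref{eq:error} proves \eqref{eq:mom2}.
\end{proof}

\section{Modulus of continuity of the solution}

\subsection{Approximants with large Laplacian}

The following construction supplies the function $v$ in Theorem \ref{thm:moment}.

\begin{lemma}\label{lem:sharp}
Let $h$ be a smooth $m$-subharmonic function on $\Omega_\delta$ and let $\Lambda>0$. Put $\widehat h_0=h$ and
$$
h^\sharp(z):=\max_{0\le r\le\delta}\big(\widehat h_r(z)-\Lambda r^2\big),\qquad z\in\Omega_{2\delta}.
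$$
Then $h^\sharp\ge h$ is continuous and $m$-subharmonic, and $\tr dd^ch^\sharp\ge\Lambda$ on the open set $\{h^\sharp>h\}$.
\end{lemma}

\begin{proof}
The function $h^\sharp$ is continuous, and it is a supremum of $m$-subharmonic functions. Hence it is $m$-subharmonic.

Let $d\lambda_\B$ be the normalized Lebesgue measure on the unit ball. Since $\xi=-\frac12\nabla(1-|\xi|^2)$ and $\Delta h\ge0$, an integration by parts gives
$$
\frac{\partial}{\partial r}\widehat h_r(z)=\frac r2\int_\B(1-|\xi|^2)\,\Delta h(z+r\xi)\,d\lambda_\B(\xi)\le\frac r2\,\Delta\widehat h_r(z).
$$
If $h^\sharp(z)>h(z)$, the maximum is attained at some $r\in\,]0,\delta]$. There $\partial_r\widehat h_r(z)\ge2\Lambda r$, so $\Delta\widehat h_r(z)\ge4\Lambda$. A $\Cc^2$ function touching $h^\sharp$ from above at $z$ also touches $\widehat h_r-\Lambda r^2$ from above, so its Laplacian at $z$ is at least $4\Lambda$. By the viscosity criterion, $h^\sharp-\frac\Lambda n|z|^2$ is subharmonic on $\{h^\sharp>h\}$.
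\end{proof}

\subsection{Proof of Theorem 2}

We may assume that $0\in\Omega$. Constants depend only on the quantities listed in the theorem, and $\delta>0$ is small in terms of them. We first prove that
\begin{equation}\label{eq:avg}
\int_{B(z,\delta)}(\widehat u_\delta-u)\,\beta^n\le C\,\delta^{2n}\,\varpi(\delta),\qquad z\in\Omega_{4\delta}.
\end{equation}

{\it Step 1: Choice of the parameters.} Let $k\ge3$ be the least integer with $k\ge\log(1/\delta)$. Put $r=\delta/\sqrt k$, $Y=\Omega_{2\delta}$ and $\psi=\varphi\star\chi_r$.

On $B(z,r)$ the function $\varphi$ differs by $O(r^\alpha)$ from an affine function that agrees with it at $z$. Convolution with $\chi_r$ preserves affine functions, and convolution with $\Delta\chi_r$ annihilates them. So there is a constant $C_1\ge1$ such that, on $Y$,
$$
|\psi-\varphi|\le\e:=C_1r^\alpha,\qquad\tr dd^c\psi\le M:=C_1r^{\alpha-2}.
$$
Our choice of $r$ gives $k\e=M\delta^2=C_1\delta^\alpha k^{1-\alpha/2}$. Define
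$$
\tau:=(4k\e)^{1/m},\qquad\Lambda:=\tau/\delta^2.
$$
Then $\delta\le\delta^{\alpha/m}\le\tau\le C\varpi(\delta)\le1/4$, and
\begin{equation}\label{eq:param}
2\tau^{1-m}\frac M\Lambda=\frac12,\qquad\qquad2\tau^{1-m}l\e\le\frac\tau2\quad\text{for }l\le k.
\end{equation}

{\it Step 2: The competitors.} The smooth $m$-subharmonic functions $u_j=u\star\chi_{\delta/j}$ decrease to $u$ on $\Omega_\delta$. Let $u_j^\sharp$ be given by Lemma \ref{lem:sharp}. On $Y$ put
$$
v_j=u_j^\sharp+\tau|z|^2,\qquad V_j=(1-2\tau)v_j+\tau(\varphi+\psi)-C_2\tau,\qquad w_j=(V_j-u_j)_+.
$$
Since $|u_j^\sharp|\le\|u\|_\infty$ and $\delta^{\alpha/m}\le\tau$, we can choose the constant $C_2$ so that
\begin{equation}\label{eq:sandwich}
u_j^\sharp-2C_2\tau\le V_j\le u_j^\sharp-2B(5\delta)^{\alpha/m}.
\end{equation}
In particular $\{w_j>0\}\subset\{u_j^\sharp>u_j\}$, so $\tr dd^cv_j\ge\Lambda$ on $\{w_j>0\}$.

Let $z\in Y\setminus\Omega_{3\delta}$ and pick $\zeta\in\partial\Omega$ with $|z-\zeta|\le3\delta$. By \eqref{eq:bdry}, $|u-u(\zeta)|\le B(5\delta)^{\alpha/m}$ on $B(z,2\delta)$. Hence $u_j^\sharp(z)-u_j(z)\le2B(5\delta)^{\alpha/m}$, and $w_j(z)=0$. All the $w_j$ are thus supported in the compact subset $\overline{\Omega_{3\delta}}$ of $Y$, and Theorem \ref{thm:moment} applies to $u_j,v_j,\varphi,\psi$.

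Note that $H(V_j)\ge(\tau/2)^m\beta^n$. Using \eqref{eq:param}, we get for $3\le l\le k$
\begin{equation}\label{eq:j}
\begin{split}
\int w_j^lH(\varphi)&\le\frac\tau2\int w_j^{l-1}H(u_j)+\frac12\int w_j^lH(u_j),\\
(\tau/2)^m\int w_j^l\,\beta^n&\le\int w_j^lH(u_j).
\end{split}
\end{equation}

{\it Step 3: Passage to the limit.} The $V_j$ decrease to a bounded $m$-subharmonic function $V$. Put $w=(V-u)_+$. By \eqref{eq:sandwich} and $u_j^\sharp\ge\widehat u_\delta-\Lambda\delta^2$,
\begin{equation}\label{eq:wlow}
\widehat u_\delta-u\le w+(2C_2+1)\tau\quad\text{on }Y.
\end{equation}
The left hand sides of \eqref{eq:j} converge by dominated convergence.

For the right hand sides, write $w_j=a_j-b_j$ with $a_j=\max(V_j,u_j)+\|u\|_\infty$ and $b_j=u_j+\|u\|_\infty$. These are decreasing sequences of nonnegative $m$-subharmonic functions. By Vandermonde's determinant, $(a_j-b_j)^l$ is a fixed linear combination of the functions $(a_j+sb_j)^l$, $s=0,\dots,l$, which again form decreasing sequences of bounded $m$-subharmonic functions. So (P3) and the common compact support give
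$$
\int w_j^lH(u_j)\longrightarrow I_l:=\int w^lH(u)<+\infty.
$$

{\it Step 4: Iteration.} We now use the hypothesis $H(u)\le H(\varphi)$. The first inequality in \eqref{eq:j} becomes $I_l\le\frac\tau2I_{l-1}+\frac12I_l$, that is,
$$
I_l\le\tau I_{l-1},\qquad3\le l\le k.
$$
By \eqref{eq:CLN}, $I_2\le C\delta^{-2m}$. The second inequality in \eqref{eq:j} and $\tau\ge\delta$ now give
$$
\delta^{-2n}\int_Yw^k\beta^n\le C\,\delta^{-2n-2m}\,\tau^{k-2-m}\le C\,\delta^{-(2n+3m+2)}\,\tau^k.
$$
Take $k$-th roots and note that $\delta^{-1/k}\le e$. By H\"older's inequality, the mean value of $w$ on any ball $B(z,\delta)\subset Y$ is at most $C\tau$. Together with \eqref{eq:wlow}, this proves \eqref{eq:avg}.

\smallskip

{\it Step 5: From averages to the modulus of continuity.} Let $\nu=\Delta u$. By the Poisson-Jensen formula, for $x\in\Omega_\delta$,
$$
C^{-1}\delta^{2-2n}\,\nu\big(B(x,\delta/2)\big)\le\widehat u_\delta(x)-u(x)\le C\int_0^\delta t^{1-2n}\,\nu\big(B(x,t)\big)\,dt.
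$$
Integrate the first inequality over $x\in B(z,\delta/4)$ and use \eqref{eq:avg}. This gives $\nu(B(z,\delta/4))\le C\delta^{2n-2}\varpi(\delta)$ for $z\in\Omega_{4\delta}$. As this holds for every small $\delta$, the second inequality yields
\begin{equation}\label{eq:mean}
0\le\widehat u_\delta-u\le C\int_0^\delta\varpi(4t)\,\frac{dt}t\le C\varpi(\delta)\quad\text{on }\Omega_{16\delta}.
\end{equation}

Let $L\ge1$, let $\delta=Lt$ be small, and let $z,z'\in\bar\Omega$ with $|z-z'|\le t$. If one of the two points lies outside $\Omega_{16\delta}$, then \eqref{eq:bdry} gives $|u(z)-u(z')|\le2B(17\delta)^{\alpha/m}$.

Otherwise \eqref{eq:mean} holds at both points. The symmetric difference of $B(z,\delta)$ and $B(z',\delta)$ has volume at most $C\delta^{2n}/L$, and $|u-u(z)|\le\kappa_u(2\delta)$ on both balls. Therefore $|\widehat u_\delta(z)-\widehat u_\delta(z')|\le CL^{-1}\kappa_u(2\delta)$.

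The two cases together give
$$
\kappa_u(t)\le C_L\,\varpi(t)+CL^{-1}\kappa_u(2Lt).
$$
Lemma \ref{lem:iter}, with $\gamma=\alpha/m<1$ and $\varsigma=\varpi$, finishes the proof. \qed

\subsection{Proof of Theorem 1}

The modulus of continuity of $\varphi$ satisfies the Dini conditions of \cite[Theorems 3 and 4]{CZ20}. So \eqref{eq:Dir} has a unique solution $U$, whatever the mass of $\mu$ (see also \cite{N13,KN24}). By Theorem 2 it remains to check \eqref{eq:bdry}. We use standard barriers.

Put $\gamma=\alpha/m$ and fix $\zeta\in\partial\Omega$. Since $g\in\Cc^{2\gamma}(\partial\Omega)$, there is an affine function $\ell$ with $|\nabla\ell|\le N$ and $|g(z)-\ell(z)|\le N|z-\zeta|^{2\gamma}$ on $\partial\Omega$, where $N$ does not depend on $\zeta$. Choose $A$ such that $A\rho-|z|^2$ is $m$-subharmonic, and put
$$
b(z):=-\big(|z-\zeta|^2-A\rho(z)\big)^\gamma.
$$
The function $t\mapsto-(-t)^\gamma$ is convex and increasing for $t<0$, so $b$ is $m$-subharmonic. Moreover $b=-|z-\zeta|^{2\gamma}$ on $\partial\Omega$, and $|b(z)|\le C|z-\zeta|^\gamma$ on $\bar\Omega$. We have
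$$
\ell+Nb+\varphi\le U\le\ell-Nb\quad\text{on }\bar\Omega.
$$
Indeed, the first inequality follows from (P4), and the second from the maximum principle for the subharmonic function $U+Nb-\ell$. Since $\ell(\zeta)=g(\zeta)$ and $|\varphi(z)|\le C|z-\zeta|^\gamma$, this proves \eqref{eq:bdry}. \qed

\subsection{A consequence}

For zero boundary values no assumption on the boundary is needed.

\begin{corollary}
Let $\Omega\subset\C^n$ be a bounded open set. Let $u,\varphi\in\SH_m(\Omega)$ be bounded, with limit $0$ at every boundary point, and assume that $H(u)\le H(\varphi)$. If $\varphi\in\Cc^\alpha(\bar\Omega)$, then $u\in\Cc^\gamma(\bar\Omega)$ for every $\gamma<\alpha/m$.
\end{corollary}

\begin{proof}
By (P4) we have $\varphi\le u\le0$, which implies \eqref{eq:bdry}.
\end{proof}

\section{H\"older potentials on compact K\"ahler manifolds}

We are now in setting (K), with $Y=X$.

\subsection{Known results}

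\begin{lemma}\label{lem:known}
Let $\varphi$ be a H\"older continuous $\omega$-psh function and let $s>1$.

$(i)$ If $f\in L^s(\omega_\varphi^n)$, every bounded $\omega$-psh solution of $\omega_u^n=f\omega_\varphi^n$ is H\"older continuous.

$(ii)$ There is a constant $C$ such that for every $0\le h\in L^s(\omega_\varphi^n)$ one can find a continuous $\omega$-psh function $\phi$ with
$$
|\phi|\le C,\qquad\omega_\phi\ge\omega/2,\qquad h\,\omega_\varphi^n\le C\,\|h\|_{L^s(\omega_\varphi^n)}\,\omega_\phi^n.
$$
\end{lemma}

\begin{proof}
Part $(i)$ is \cite[Theorem B]{DDGHKZ14} together with the uniqueness of bounded solutions up to a constant.

For $(ii)$, assume that $h$ has norm $1$. There are $c>0$, independent of $h$, and $b\in[0,1]$ such that $(ch+b)\omega_\varphi^n$ has mass $\int_X\omega^n$. The measure $\omega_\varphi^n$ is dominated by a constant times any given power of the Monge-Amp\`ere capacity \cite{DNS10,DDGHKZ14}. By H\"older's inequality, $(ch+b)\omega_\varphi^n\le C\,\mathrm{Cap}_\omega^2$ with $C$ independent of $h$. By Ko\l odziej's theorem \cite{Kol98,EGZ09} this measure has a continuous potential with uniformly bounded oscillation. We normalize this potential by $\sup=0$ and let $\phi$ be one half of it.
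\end{proof}

\subsection{Approximation of potentials}

Demailly's regularization of a function $a$ on $X$ is
$$
\Rr_ta(z):=\int_{T_zX}a(\exp_z\xi)\,\chi_t(\xi)\,d\xi.
$$
For small $t$ it is given by a smooth kernel supported in $\{d(z,y)\le t\}$, whose derivatives of order $j$ are $O(t^{-2n-j})$. Writing the integral in a local unitary frame shows that $\Rr_t$ is bounded, uniformly in $t$, on $\Cc^2(X)$ and on $\Cc^s(X)$ for $s<1$.

We use the following result of Demailly, in the form given in \cite[Lemma 2.1]{DDGHKZ14}. There are constants $A,K>0$ such that, for a bounded $\omega$-psh function $a$ and small $\delta$, the function $t\mapsto\Rr_ta+Kt^2$ is increasing on $]0,\delta]$, and for $c>0$ the Kiselman-Legendre transform
\begin{equation}\label{eq:Kis}
a_{c,\delta}:=\inf_{0<t\le\delta}\Big(\Rr_ta+Kt^2-K\delta^2-c\log\frac t\delta\Big)
\end{equation}
satisfies
\begin{equation}\label{eq:Dem}
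\omega+dd^ca_{c,\delta}\ge-(Ac+K\delta^2)\,\omega.
\end{equation}
If $a$ is continuous, it follows that $\Rr_ta+Kt^2\ge a$ and $a-K\delta^2\le a_{c,\delta}\le\Rr_\delta a$.

\begin{lemma}\label{lem:reg}
Let $a\in\Cc^s(X)$ be $\omega$-psh, with $0<s<2$. There is a constant $C$ such that, for small $\delta$:

$(i)$ $|\Rr_\delta a-a|\le C\delta^s$ and $-C\delta^s\omega\le\omega+dd^c\Rr_\delta a\le C\delta^{s-2}\omega$;

$(ii)$ $\Rr_\delta a-a\le C\log(1/\delta)\,\big(\delta^2\tr dd^c\Rr_\delta a+C\delta\big)$.
\end{lemma}

\begin{proof}
Fix $z\in X$. All the estimates below are uniform in $z$.

$(i)$ The function $a(\exp_z\xi)$ differs from an affine function of $\xi$ by $O(|\xi|^s)$. As $\chi$ is radial with integral $1$, we get
$$
|\Rr_ta-a|+|t\,\partial_t\Rr_ta|\le Ct^s.
$$
So if $c$ is a large enough multiple of $\delta^s$, the expression in \eqref{eq:Kis} decreases in $t$, and $a_{c,\delta}=\Rr_\delta a$. The lower bound on the Hessian now follows from \eqref{eq:Dem}.

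For the upper bound, write $a=P+(a-P)$, where $P$ has bounded $\Cc^2$ norm and $|a-P|\le Cd(\cdot,z)^s$. The second derivatives of $\Rr_\delta P$ are bounded. Those of $\Rr_\delta(a-P)$ at $z$ are $O(\delta^{s-2})$, by the bounds on the kernel.

$(ii)$ Take holomorphic coordinates $x$ centred at $z$, with $\omega=\beta$ at the origin. After dilation by $1/\delta$, the rescaled metric differs from the flat one by $O(\delta)$ in every $\Cc^j$ norm on bounded sets. The rescaled kernel of $\Rr_\delta$ therefore differs from $\chi(x-y)$ by $O(\delta)$ in $\Cc^2$ norm.

Let $h=a+C|x|^2$, with $C$ so large that $h$ is plurisubharmonic, and put $F(t)=h\star\chi_t(0)$. We obtain
\begin{align*}
\Rr_\delta a(z)-a(z)&=F(\delta)-h(0)+O(\delta),\\
4\delta^2\tr dd^c\Rr_\delta a(z)&=\delta^2\Delta(h\star\chi_\delta)(0)+O(\delta).
\end{align*}
The function $\varrho_1(t)=\int_t^1\varrho=c_ne^{1/(t-1)}$ is at most $\varrho(t)$ on $[0,1[$. Integrating by parts as in Lemma \ref{lem:sharp}, we find
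$$
0\le\delta F'(\delta)\le\frac{\delta^2}2\,\Delta(h\star\chi_\delta)(0).
$$
Let $t_0=\delta^{1/\min(s,1/2)}$, so that $F(t_0)-h(0)\le C\delta$. Since $h$ is plurisubharmonic, $F$ is a convex function of $\log t$. Hence
$$
F(\delta)-h(0)\le C\delta+\log(\delta/t_0)\,\delta F'(\delta),
$$
and $(ii)$ follows.
\end{proof}

\subsection{Proof of Theorem 3}

The case $p=+\infty$ follows from the case of large finite $p$, so let $p<+\infty$. By Lemma \ref{lem:known}, $u\in\Cc^{\gamma_0}(X)$ for some $0<\gamma_0<\alpha/(nq)$. We shall prove that
\begin{equation}\label{eq:boot}
u\in\Cc^{\gamma_0}(X)\quad\text{and}\quad\gamma_0<\gamma<\frac{\alpha+\gamma_0}{nq+1}\qquad\Longrightarrow\qquad u\in\Cc^\gamma(X).
\end{equation}
The map $\gamma_0\mapsto(\alpha+\gamma_0)/(nq+1)$ is a contraction with fixed point $\alpha/(nq)<1$. Finitely many applications of \eqref{eq:boot} therefore give the theorem. Below, constants are independent of $\delta$, and $o(\cdot)$ refers to $\delta\to0$.

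\smallskip

{\it Step 1: Truncation of the density.} The assumption on $\gamma$ says that $\alpha-n\gamma-\frac{n\gamma}{p-1}>\gamma-\gamma_0$. So we can fix $b>n\gamma/(p-1)$ such that
\begin{equation}\label{eq:sigma}
\sigma:=\alpha-n\gamma-b>\gamma-\gamma_0>0.
\end{equation}
Then fix $1<s<p$ with $b(p/s-1)>n\gamma$, and put
$$
\tau=\delta^\gamma,\qquad\vartheta=\delta^{\gamma-\gamma_0},\qquad R=\delta^{-b}.
$$
As in \cite{HZ26}, we cut the density at height $R$. The norm of $f\mathbf 1_{\{f>R\}}$ in $L^s(\omega_\varphi^n)$ is at most $CR^{1-p/s}=o(\tau^n)$. Lemma \ref{lem:known} provides a continuous $\omega$-psh function $\phi$, with $|\phi|\le C$ and $\omega_\phi\ge\omega/2$, such that
\begin{equation}\label{eq:trunc}
H(u)\le R\,H(\varphi)+o(\tau^n)\,H(\phi).
\end{equation}

{\it Step 2: The competitor.} The function $\Rr_\delta u$ has a large Laplacian where it exceeds $u+\tau$, but it is too far from being $\omega$-psh. The transform $u_{\tau,\delta}$ is almost $\omega$-psh, but we have no useful lower bound for its Laplacian. We combine the two:
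$$
v_0:=(1-\vartheta)\,u_{\tau,\delta}+\vartheta\,\Rr_\delta u,\qquad\text{so that}\quad u_{\tau,\delta}\le v_0\le\Rr_\delta u.
$$
The function $u_{\tau,\delta}$ is an infimum of functions with uniformly bounded H\"older seminorm of order $\gamma_0$. Hence $v_0$ is bounded in $\Cc^{\gamma_0}(X)$ uniformly in $\delta$.

By Lemma \ref{lem:reg}, the form $\Theta:=(1+C\delta^{\gamma_0})\omega+dd^c\Rr_\delta u$ is semipositive. Since $\vartheta\delta^{\gamma_0}=\tau$, inequality \eqref{eq:Dem} gives $\omega+dd^cv_0\ge\vartheta\Theta-C_1\tau\omega$. Therefore
$$
v:=\frac{v_0+\tau\phi}{1+(C_1+1)\tau}\qquad\text{satisfies}\qquad\omega_v\ge\frac12\,(\vartheta\Theta+\tau\omega_\phi).
$$
Again by Lemma \ref{lem:reg}, the function $\psi:=\Rr_\delta\varphi/(1+C\delta^\alpha)$ is smooth and $\omega$-psh, with
$$
|\psi-\varphi|\le\e:=C\delta^\alpha,\qquad\tr\omega_\psi\le M:=C\delta^{\alpha-2}.
$$
Define $V$ and $w$ by \eqref{eq:V} with $c=C_2\tau$, where $C_2$ is chosen so that
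\begin{equation}\label{eq:sandwich2}
v_0-2C_2\tau\le V\le v_0-\tau.
\end{equation}
On $\{w>0\}$ we have $\Rr_\delta u-u>\tau$. Since $\delta\log(1/\delta)=o(\tau)$, Lemma \ref{lem:reg}$(ii)$ gives
$$
\tr\omega_v\ge\frac\vartheta2\tr\Theta\ge\Lambda:=\frac{\vartheta\,\tau}{C\,\delta^2\log(1/\delta)}\qquad\text{on }\{w>0\}.
$$
We also have $H(V)\ge(\tau/4)^nH(\phi)\ge(\tau/8)^n\omega^n$.

\smallskip

{\it Step 3: Iteration.} By \eqref{eq:sigma},
$$
R\,\tau^{1-n}\e=C\tau\delta^\sigma,\qquad R\,\tau^{1-n}\frac M\Lambda=C\,\delta^{\sigma-(\gamma-\gamma_0)}\log(1/\delta)=o(1).
$$
Put $I_l=\int_Xw^lH(u)$. Multiply \eqref{eq:trunc} by $w^l$ and integrate. We estimate the first term by \eqref{eq:mom2}, and the second by $\tau^nH(\phi)\le4^nH(V)$ and \eqref{eq:mom1}. For $l\ge3$ this gives
$$
I_l\le Cl\,\tau\delta^\sigma I_{l-1}+o(1)\,I_l.
$$
We absorb the last term and iterate, starting from $I_2\le C$. Using \eqref{eq:mom1} once more, we obtain for each fixed $k\ge3$
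$$
\int_Xw^k\omega^n\le C\tau^{-n}I_k\le C_k\,\tau^{k-n-2}\,\delta^{(k-2)\sigma}.
$$

Suppose that $v_0-u>(2C_2+2)\tau$ at some point. By \eqref{eq:sandwich2} and the uniform H\"older bound on $v_0-u$, we then have $w>\tau$ on a ball of radius $\tau^{1/\gamma_0}/C$. It follows that
$$
\tau^{\,n+2+2n/\gamma_0}\le C_k\,\delta^{(k-2)\sigma}.
$$
If $k$ is fixed large enough, this is impossible for small $\delta$. Hence, for all small $\delta$,
\begin{equation}\label{eq:Kisbound}
u_{\tau,\delta}\le v_0\le u+C_3\tau.
\end{equation}

{\it Step 4: Conclusion.} We finish as in \cite{DDGHKZ14}. Let $\lambda=e^{-C_3-2}$. For $t\le\lambda\delta$, the expression in \eqref{eq:Kis}, with $a=u$ and $c=\tau$, is at least
$$
u-K\delta^2+(C_3+2)\tau\ge u+(C_3+1)\tau.
$$
By \eqref{eq:Kisbound}, the infimum may be restricted to $\lambda\delta\le t\le\delta$. There the expression is at least $\Rr_{\lambda\delta}u-K\delta^2$, by monotonicity. Thus $\Rr_{\lambda\delta}u\le u+C\delta^\gamma$, and so $|\Rr_\delta u-u|\le C\delta^\gamma$ for all small $\delta$.

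The bounds on the kernel give $|\nabla\Rr_\delta u|\le C\kappa_u(\delta)/\delta$. Taking $\delta=Lt$, we get
$$
\kappa_u(t)\le C(Lt)^\gamma+CL^{-1}\kappa_u(2Lt).
$$
Lemma \ref{lem:iter} with $\varsigma(t)=t^\gamma$ proves \eqref{eq:boot}. \qed

\section{Optimality of the exponents}

\subsection{A family of model potentials}

Our examples are weighted homogeneous, in the spirit of \cite{Wa95,Pl05,GKZ08}. For an integer $N\ge1$ and $0<s<2$, put
$$
Q(z):=|z_1|^2+\big(|z_2|^2+\dots+|z_n|^2\big)^N,\qquad F_s:=Q^{s/2}.
$$
The function $Q^{1/2}$ is the Euclidean norm of a holomorphic polynomial map that vanishes only at $0$. So $F_s$ is plurisubharmonic, smooth outside $0$, and locally of class $\Cc^s$. Since $F_s(z_1,0)=|z_1|^s$, it is not of class $\Cc^\gamma$ near $0$ if $s<1$ and $\gamma>s$.

\begin{lemma}\label{lem:model}
On $\{0<Q\le1\}$ we have
$$
(dd^cF_s)^m\wedge\beta^{n-m}\le C\,Q^{\frac{ms}2-1-\frac{m-1}N}\,\beta^n,\qquad\tr dd^cF_s\ge\frac{s^2}4\,Q^{\frac s2-1}.
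$$
\end{lemma}

\begin{proof}
By concavity of $t\mapsto t^{s/2}$,
$$
0\le dd^cF_s\le\frac s2\,Q^{\frac s2-1}dd^cQ\le C\,Q^{\frac s2-1}\big(dd^c|z_1|^2+Q^{1-\frac1N}\beta\big).
$$
The form $dd^c|z_1|^2$ has square zero, and the first inequality follows. For the second,
$$
\frac{\partial^2F_s}{\partial z_1\partial\bar z_1}=\frac s2\,Q^{\frac s2-1}\Big(1-\big(1-\tfrac s2\big)\frac{|z_1|^2}Q\Big)\ge\frac{s^2}4\,Q^{\frac s2-1}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem 4}

Let $\widetilde\max$ be a smooth regularized maximum that equals the maximum when its two arguments differ by at least $1/2$. Let $\chi_0$ be a cut-off function with small support, equal to $1$ near $0$. Recall that Hessian measures of bounded potentials have no atoms.

$(i)$ Assume that $0\in\Omega$. Choose $s$ with $\alpha/m<s<\min(\gamma,1)$, and then $N$ with $ms/2-(m-1)/N\ge\alpha/2$.

Put $\varphi:=A\rho+\chi_0F_\alpha$ with $A$ large. Then $\varphi\in\Cc^\alpha(\bar\Omega)$ vanishes on $\partial\Omega$ and $\varphi-|z|^2$ is $m$-subharmonic, so $H(\varphi)\ge\beta^n$. Near $0$, Lemma \ref{lem:model} gives
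$$
H(\varphi)\ge dd^cF_\alpha\wedge\beta^{n-1}\ge C^{-1}Q^{\frac\alpha2-1}\beta^n.
$$
Let $a=1+\max_{\bar\Omega}F_s$, choose $A'$ with $A'\rho(0)<-a-1$, and put
$$
U:=\widetilde\max\,(F_s-a,\,A'\rho).
$$
This function is $m$-subharmonic and smooth on $\bar\Omega\setminus\{0\}$. It equals $A'\rho$ near $\partial\Omega$ and $F_s-a$ near $0$. By Lemma \ref{lem:model} and the choice of $N$, the measure $\mu:=H(U)$ has finite mass and satisfies $\mu\le H(C\varphi)$ for large $C$. So $\mu$ has a $\Cc^\alpha$ subsolution, while the solution $U$ is not of class $\Cc^\gamma$ near $0$.

\smallskip

$(ii)$ Work in a coordinate ball of $X$ centred at $0$, with $\omega=dd^ch$ near its closure. Choose $s$ with $\alpha/(nq)<s<\min(\gamma,1)$, and then $N$ so that
$$
\eta:=\frac{ns}2-\frac{n-1}N-\frac\alpha{2q}>0.
$$
For small $c>0$, the functions $\varphi:=c\chi_0F_\alpha$ and $G:=c\chi_0\log|z|$ are $\omega$-psh on $X$, and $\omega_\varphi\ge\omega/2$. Put $u:=\widetilde\max\,(F_s-h-a,\,G)$ on the ball and $u:=G$ outside it. For large $a$ this is a continuous $\omega$-psh function. It is smooth outside $0$ and equals $F_s-h-a$ near $0$, so $u\notin\Cc^\gamma(X)$.

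The density $f=\omega_u^n/\omega_\varphi^n$ is bounded away from $0\in X$. Near that point, Lemma \ref{lem:model} gives
$$
\omega_u^n\le C\,Q^{\frac\alpha{2q}+\eta-1}\beta^n,\qquad\omega_\varphi^n\ge C^{-1}Q^{\frac\alpha2-1}\beta^n.
$$
If $p=+\infty$, then $q=1$ and $f$ is bounded. If $p<+\infty$, then $p/q=p-1$, and near $0$
$$
f^p\omega_\varphi^n\le C\,Q^{p\eta-1}\beta^n\le C\,\big(1+|z_1|^{2p\eta-2}\big)\,\beta^n,
$$
which has finite mass. In both cases $f\in L^p(X,\omega_\varphi^n)$. \qed

\end{document}
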